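# Minimum cost identifying sets in causal graphical models with hidden variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which variables should be measured in order to identify the effect of a point exposure at minimum cost, when any identifying formula may be used. We show that the complexity of this problem is governed by confounded instruments, which are variables that affect the outcome only through treatment and share a cause with it. If none of them is observable, the identifying sets are exactly the vertex cuts between two copies of the treatment in an undirected graph, and a cheapest one is found by a single maximum flow. The natural orders on these cuts compare the variances of two weighted estimators with known weights, and each estimator has an optimal minimum cost set. With just one confounded instrument the problem is NP-hard, W[1]-hard and hard to approximate, even if no variable is hidden. We also give a polynomial time algorithm for minimum size front-door sets, which answers a question of Wienöbst, van der Zander and Liśkiewicz.

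## 1 Introduction

This paper is concerned with the choice of the variables to record in an observational study. We are given a causal graph, a treatment, an outcome, and a cost for each variable that can be measured. We call a set of variables *identifying* if its joint law with treatment and outcome determines the interventional law of the outcome. The goal is to find an identifying set of minimum cost.

The problem arises when a study is being planned and no identification strategy has yet been chosen. Committing to one strategy in advance can be expensive. In Example 1 below, covariate adjustment requires arbitrarily many variables and no front-door formula is valid, yet two variables identify the effect.

Whether a given set is identifying can be decided in polynomial time (Shpitser and Pearl, 2006; Huang and Valtorta, 2006). Optimization over sets is understood for covariate adjustment. Minimum size and minimum cost adjustment sets can be computed by network flows (Acid and de Campos, 1996; Tian et al., 1998; van der Zander et al., 2019). Smucler et al. (2022) represented adjustment sets as vertex cuts in an undirected graph and showed that the lattice order on cuts compares asymptotic variances. Smucler and Rotnitzky (2022) extended this to variables with costs.

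Less is known beyond adjustment. Jeong et al. (2022) showed how to find a set satisfying Pearl's front-door criterion. Wienöbst et al. (2024) found inclusion minimal such sets in linear time and posed the computation of minimum size ones as an open problem. Building on Wu and Robeva (2026), Freni et al. (2026) characterized all the sets for which the front-door formula is valid. Akbari et al. (2025) proved that designing minimum cost *interventions* is NP-hard, in a model in which observation is free. Väänänen et al. (2026) determined when adding one new variable on an edge of the graph restores identification. To our knowledge, the complexity of choosing a cheapest set of measurements under general identification has not been determined.

The contributions of this paper are:

1. We construct an undirected graph whose vertex cuts are identifying sets. If no confounded instrument is observable, there are no other identifying sets. In every graph, a minimum cost cut is at least as cheap as any adjustment or front-door design.
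2. We show that two orders on cuts compare the variances of two weighted estimators, and we compute the optimal minimum cost cut for each with one maximum flow.
3. We compute minimum cost sets satisfying Pearl's front-door criterion, for any number of treatments and outcomes.
4. We show that one confounded instrument makes the minimum size problem NP-hard, W[1]-hard, and hard to approximate.

The plan of turning valid sets into vertex cuts and then ordering the cuts is that of Smucler et al. (2022). Our cuts express an identification condition of Tian and Pearl (2002a). The splitting of the treatment follows Shpitser and Pearl (2009) and Richardson and Robins (2013), and the two estimators are due to Bhattacharya et al. (2022). Our reductions adapt ideas from cut problems with paired or labelled edges (Marx and Razgon, 2009; Zhang et al., 2011).

Section 2 fixes notation and Section 3 defines identifying sets. Section 4 gives their characterization as cuts, and Section 5 compares cuts. Section 6 contains the algorithms and Section 7 the hardness results. Section 8 lists open problems. All proofs are in the Supplementary Material.

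## 2 Background

### 2.1 Definitions and notation

**Undirected graphs.** For a vertex set $\mathbf B$ of an undirected graph $\mathcal H$, $\partial\mathbf B$ is the set of vertices outside $\mathbf B$ that have a neighbor in $\mathbf B$. For $V\notin\mathbf Z$, $\operatorname{cc}(\mathbf Z,V)$ is the connected component of $V$ after $\mathbf Z$ is deleted from $\mathcal H$.

**Directed graphs.** Throughout, $\mathcal G$ is a directed acyclic graph (DAG) with vertex set $\mathbf V$, $n$ vertices and $m$ edges. We write $\operatorname{pa}$, $\operatorname{ch}$ and $\operatorname{an}$ for parents, children and ancestors, and each vertex is its own ancestor. The graph $\mathcal G-\mathbf B$ is obtained by deleting $\mathbf B$. The graphs $\mathcal G_{\underline{\mathbf B}}$ and $\mathcal G_{\overline{\mathbf B}}$ are obtained by deleting the edges out of $\mathbf B$ and into $\mathbf B$, respectively. The symbol $\perp$ denotes d-separation.

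**Moral graph.** The *family* of $V$ is $\{V\}\cup\operatorname{pa}(V)$. Two vertices are adjacent in the moral graph if they belong to a common family. If a law factorizes according to a DAG, separation in the moral graph implies conditional independence (Lauritzen, 1996).

**Latent projection.** Suppose some vertices are measured. The latent projection is a graph on the measured vertices. It has the edge $V\to V'$ if $\mathcal G$ has a directed path from $V$ to $V'$ with unmeasured interior. It has the edge $V\leftrightarrow V'$ if some unmeasured vertex has directed paths with unmeasured interiors to both $V$ and $V'$. Its *districts* are the connected components formed by the bidirected edges.

**Flows.** In a flow network, a *source side* is a set of nodes that contains the source and not the sink. Its capacity is the total capacity of the arcs leaving it. The source sides of minimum capacity have a smallest and a largest member, and both can be read from a maximum flow in linear time (Picard and Queyranne, 1980). The smallest consists of the nodes reachable from the source in the residual network. The largest consists of the nodes that cannot reach the sink in it.

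### 2.2 Causal graphical models

A causal model on $\mathcal G$ assigns to each vertex a finite state space and a conditional probability function $f\{v\mid\operatorname{pa}(v)\}$. Their product is the probability function $f$ of the factual law $P$.

Fix a treatment $A$ with state space $\mathcal A$, and a set of outcomes $\mathbf Y$ with $A\in\operatorname{an}(\mathbf Y)\setminus\mathbf Y$. The interventional law $f_a$ of $\mathbf V\setminus\{A\}$ is obtained by dropping the factor of $A$ and setting $A=a$ in the others. Policies that depend on baseline covariates can be handled by including those covariates in $\mathbf Y$.

The variables $A$ and $\mathbf Y$ are always measured. The other observable variables form a set $\mathbf N\subset\mathbf V\setminus(\{A\}\cup\mathbf Y)$, and the remaining variables are hidden. Each $V\in\mathbf N$ has a positive integer cost $c(V)$, and $c(\mathbf Z)=\sum_{V\in\mathbf Z}c(V)$.

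## 3 Identifying sets

**Definition 1.** A set $\mathbf Z\subset\mathbf N$ is *identifying* if any two causal models on $\mathcal G$ that induce the same positive law of $(A,\mathbf Y,\mathbf Z)$ induce the same $f_a(\mathbf y)$ for all $a$ and $\mathbf y$.

Given $\mathbf Z$, the measured vertices are those of $\{A\}\cup\mathbf Y\cup\mathbf Z$, and $\mathcal G[\mathbf Z]$ denotes the latent projection on them. Let $\mathbf D$ be the set of ancestors of $\mathbf Y$ in $\mathcal G-\{A\}$.

A *hedge* is a pair $\mathbf C\subset\mathbf F$ of vertex sets of $\mathcal G[\mathbf Z]$ such that:

- $\emptyset\neq\mathbf C\subset\mathbf D$ and $A\in\mathbf F$;
- each of $\mathbf C$ and $\mathbf F$ is connected by the bidirected edges among its own members;
- every vertex of $\mathbf F$ has a directed path to $\mathbf C$ within $\mathbf F$.

**Theorem 1** (Shpitser and Pearl, 2006; Huang and Valtorta, 2006; see also Richardson et al., 2023). *The set $\mathbf Z$ is identifying if and only if $\mathcal G[\mathbf Z]$ has no hedge. This can be tested in polynomial time.*

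A hedge lies in $\operatorname{an}(\mathbf Y)$, and the edges of $\mathcal G[\mathbf Z]$ within $\operatorname{an}(\mathbf Y)$ depend only on $\mathbf Z\cap\operatorname{an}(\mathbf Y)$. Hence $\mathbf Z$ is identifying if and only if $\mathbf Z\cap\operatorname{an}(\mathbf Y)$ is. Unless we say otherwise, we therefore delete all other vertices and assume $\mathbf V=\operatorname{an}(\mathbf Y)$.

**Definition 2.** A vertex $W\neq A$ is a *confounded instrument* if $W\notin\mathbf D$ and $W$ has an ancestor in $\mathbf D$.

Thus every directed path from $W$ to $\mathbf Y$ passes through $A$, but some cause of $W$ also reaches $\mathbf Y$ by another route. A randomized instrument is not confounded. Mediators are never confounded instruments, and neither are covariates that are allowed a direct effect on the outcome.

## 4 Graphical characterizations

Adjustment sets separate treatment from outcome. Identifying sets need not do so, because $A$ and $\mathbf Y$ may have a hidden common cause. We instead separate the treatment as an effect from the treatment as a cause.

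**Definition 3.** Let $\mathcal G^s$ be obtained from $\mathcal G$ by adding a vertex $R$ and replacing every edge $A\to V$ with $R\to V$. The *identification graph* $\mathcal H$ is the moral graph of $\mathcal G^s$ with $\mathbf Y$ deleted. A *cut* is a set $\mathbf Z\subset\mathbf N$ that intersects every path between $A$ and $R$ in $\mathcal H$.

Hidden vertices remain in $\mathcal H$, but they cannot belong to a cut.

**Lemma 1.** *A set $\mathbf Z\subset\mathbf N$ is a cut if and only if, in $\mathcal G[\mathbf Z]$, no child of $A$ belongs to the district of $A$.*

The second condition is that of Tian and Pearl (2002a), called primal fixability by Bhattacharya et al. (2022). It is stated on a graph that changes with $\mathbf Z$. Lemma 1 moves it to a single graph, in which one can optimize.

**Theorem 2.** *Let $\mathbf Z\subset\mathbf N$.*

1. *$\mathbf Z$ is a cut if and only if the law of $(A,\mathbf Y,\mathbf Z)$ identifies the joint interventional law $f_a(\mathbf z,\mathbf y)$. In particular, every cut is identifying.*
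2. *If $\mathbf Z$ contains no confounded instrument, then $\mathbf Z$ is identifying if and only if it is a cut.*

Cuts also characterize a second estimand, in all graphs. Shpitser and Pearl (2009, Theorem 2) proved that, in structural causal models, the effect of treatment on the treated $P(\mathbf Y_a=\mathbf y\mid A=a')$ is identified if and only if the condition in Lemma 1 holds. Necessity there requires that $A$ not be restricted to two levels. Under this proviso, the cuts are exactly the sets that identify this effect.

The next result compares cuts with the two classical strategies. The front-door formula with mediators $\mathbf Z$ is $\sum_{\mathbf z}f(\mathbf z\mid a)\sum_{a'}f(\mathbf y\mid a',\mathbf z)f(a')$. It is *valid* if it equals $f_a(\mathbf y)$ in every model, in the sense of Freni et al. (2026).

**Proposition 1.** *If $\mathbf Z\subset\mathbf N$ is an adjustment set, or if the front-door formula with mediators $\mathbf Z$ is valid, then $\mathbf Z$ contains a cut.*

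**Example 1.** Let $K\ge2$, let all variables be observable at unit cost, and let the edges be
$$A\to M_1\to M_2\to Y,\qquad A\leftarrow W_1\to W_2\to M_1,\qquad A\leftarrow U_i\to Y\quad(1\le i\le K).$$
Every adjustment set has at least $K+1$ elements. No front-door formula is valid, because both mediators are confounded with $A$. There is no confounded instrument, and the minimum identifying sets are the four cuts $\{W_i,M_j\}$.

**Example 2.** In the napkin graph, $W_1\to W_2\to A\to Y$, and $W_1$ shares one hidden parent with $A$ and another with $Y$. The set $\{W_1,W_2\}$ is identifying, but no cut exists. Here $W_1$ is a confounded instrument, so the hypothesis in part 2 of Theorem 2 cannot be dropped.

## 5 Comparing identifying sets

In this section $f$ is positive, $g$ is a real function of $\mathbf Y$, and the target is $\chi_a=\sum_{\mathbf y}g(\mathbf y)f_a(\mathbf y)$.

Let $\mathbf Z$ be a cut and let $\mathbf S=\mathbf Z\cup\mathbf Y$. List the measured variables as $V_1,\dots,V_p$ in a topological order. Let $q(a',\mathbf s)$ be the product of the terms $f(v_i\mid v_1,\dots,v_{i-1})$ over the $V_i$ in the district of $A$, evaluated at $A=a'$. Let $q^*(a',\mathbf s)$ be the product of the remaining terms. The primal and dual weights of Bhattacharya et al. (2022) are
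$$w_{\mathbf Z}=I_a(A)\,\frac{\sum_{a'}q(a',\mathbf S)}{q(a,\mathbf S)},\qquad w^*_{\mathbf Z}=\frac{q^*(a,\mathbf S)}{q^*(A,\mathbf S)}.$$
Both $w_{\mathbf Z}\,g(\mathbf Y)$ and $w^*_{\mathbf Z}\,g(\mathbf Y)$ have mean $\chi_a$.

To compare the weights of different cuts, we express all of them through one law. Let $\tilde P$ be the law that factorizes according to $\mathcal G^s$, in which $R$ is uniform on $\mathcal A$ and every other vertex keeps its factor, with $R$ in place of $A$ as a parent.

**Lemma 2.** *For every cut $\mathbf Z$,*
$$w_{\mathbf Z}=\frac{I_a(A)}{\tilde P(A=a\mid\mathbf S)},\qquad w^*_{\mathbf Z}=\left.\frac{\tilde P(R=a\mid\mathbf S)}{\tilde P(R=r\mid\mathbf S)}\right|_{r=A}.$$

For cuts $\mathbf Z_1$ and $\mathbf Z_2$, define
$$\mathbf Z_1\unlhd\mathbf Z_2\iff\operatorname{cc}(\mathbf Z_2,A)\subset\operatorname{cc}(\mathbf Z_1,A),\qquad\mathbf Z_1\unlhd^*\mathbf Z_2\iff\operatorname{cc}(\mathbf Z_2,R)\subset\operatorname{cc}(\mathbf Z_1,R).$$
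On minimal cuts these relations are reverses of each other, and they are the lattice orders of Escalante (1972) and Halin (1993).

**Proposition 2.** *Let $\mathbf Z_1$ and $\mathbf Z_2$ be cuts.*

1. *If $\mathbf Z_1\unlhd\mathbf Z_2$, then $w_{\mathbf Z_1}=E_P(w_{\mathbf Z_2}\mid A,\mathbf Z_1,\mathbf Y)$.*
2. *If $\mathbf Z_1\unlhd^*\mathbf Z_2$, then $w^*_{\mathbf Z_1}=E_P(w^*_{\mathbf Z_2}\mid A,\mathbf Z_1,\mathbf Y)$.*

By Jensen's inequality, $\mathbf Z_1\unlhd\mathbf Z_2$ implies
$$\operatorname{var}_P\{w_{\mathbf Z_1}g(\mathbf Y)\}\le\operatorname{var}_P\{w_{\mathbf Z_2}g(\mathbf Y)\}$$
for all $P$, $a$ and $g$. It also implies that the largest value of $w_{\mathbf Z_1}$ is at most that of $w_{\mathbf Z_2}$. The same conclusions hold for $\unlhd^*$ and the dual weights. Informally, primal weights improve as the cut moves away from $A$, and dual weights improve as it moves away from $R$.

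**Theorem 3.** *Suppose that a cut exists.*

1. *There is a minimal cut $\mathbf O_{min}$ such that $\mathbf O_{min}\unlhd\mathbf Z$ for every cut $\mathbf Z$.*
2. *There is a minimum cost cut $\mathbf O_m$ such that $\mathbf O_m\unlhd\mathbf Z$ for every minimum cost cut $\mathbf Z$.*
3. *There are cuts $\mathbf O^*_{min}$ and $\mathbf O^*_m$ with the same properties for $\unlhd^*$.*

*If $\mathbf N$ contains no confounded instrument, "cut" may be replaced by "identifying set" throughout.*

In Example 1, $\mathbf O_m=\{W_2,M_1\}$ and $\mathbf O_m^*=\{W_1,M_2\}$.

## 6 Polynomial time algorithms

### 6.1 Minimum cost identifying sets

The graph $\mathcal H$ can have far more edges than $\mathcal G$, so the algorithm represents each family by a single node.

**Algorithm 1** (computes $\mathbf O_m$).

1. For each vertex $V$ of $\mathcal H$, create an arc $V^-\to V^+$. Its capacity is $c(V)$ if $V\in\mathbf N$, and infinite otherwise.
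2. For each family of $\mathcal G^s$, create a node $\varphi$. For each member $V\notin\mathbf Y$ of the family, add arcs $V^+\to\varphi\to V^-$ of infinite capacity.
3. Compute a maximum flow from $A^+$ to $R^-$. If its value is infinite, report that no cut exists.
4. Let $\mathcal X$ be the largest source side of minimum capacity. Return $\{V:V^-\in\mathcal X,\ V^+\notin\mathcal X\}$.

Exchanging $A$ and $R$ gives $\mathbf O^*_m$.

**Proposition 3.** *Algorithm 1 is correct. It takes $O(n+m)$ time plus one maximum flow computation in a network with $O(n+m)$ arcs. The sets $\mathbf O_{min}$ and $\mathbf O^*_{min}$ can be computed in $O(n+m)$ time.*

For polynomially bounded costs, the flow can be computed in time $(n+m)^{1+o(1)}$ (Chen et al., 2022). By Theorem 2, the output is a minimum cost identifying set whenever no confounded instrument is observable. In any graph, it costs no more than any identifying set that is free of confounded instruments.

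### 6.2 Minimum cost front-door sets

Here we adopt the setting of Wienöbst et al. (2024). The treatment is a set $\mathbf A$, we do not assume $\mathbf V=\operatorname{an}(\mathbf Y)$, and a set $\mathbf L\subset\mathbf N$ of variables must be included. A *front-door set* is a set $\mathbf Z$ with $\mathbf L\subset\mathbf Z\subset\mathbf N$ that satisfies the criterion of Pearl (1995):

- **(F1)** $\mathbf Z$ intersects every directed path from $\mathbf A$ to $\mathbf Y$;
- **(F2)** $\mathbf Z\perp\mathbf A$ in $\mathcal G_{\underline{\mathbf A}}$;
- **(F3)** $\mathbf Z\perp\mathbf Y\mid\mathbf A$ in $\mathcal G_{\underline{\mathbf Z}}$.

The complete criterion of Freni et al. (2026) combines a forbidden set with a separation in a fixed graph, so existing separator algorithms apply to it. Pearl's criterion is not of this form, since the graph in (F3) depends on $\mathbf Z$, and adding variables can destroy (F3). We therefore optimize over the region between $\mathbf Z$ and $\mathbf Y$.

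Let $\mathbf D$ be the set of ancestors of $\mathbf Y$ in $\mathcal G-\mathbf A$. Let $\mathbf N_0$ be the set of $V\in\mathbf N$ with $V\perp\mathbf A$ in $\mathcal G_{\underline{\mathbf A}}$. Condition (F2) says that $\mathbf Z\subset\mathbf N_0$. So we may assume $\mathbf L\subset\mathbf N_0$, as otherwise no front-door set exists.

Let $\mathbf T$ consist of the children of $\mathbf A$ and the ancestors of $\mathbf L$ in $\mathcal G-\mathbf A$. Write $\operatorname{bd}(\mathbf K)=\operatorname{pa}(\mathbf K)\setminus\mathbf K$.

**Definition 4.** A set $\mathbf K$ is *admissible* if (a) $\mathbf Y\subset\mathbf K\subset\mathbf D$, (b) $\operatorname{ch}(\mathbf K)\cap\mathbf D\subset\mathbf K$, (c) $\mathbf K\cap\mathbf T=\emptyset$, and (d) $\operatorname{bd}(\mathbf K)\subset\mathbf N_0$.

**Lemma 3.** *If $\mathbf K$ is admissible, then $\operatorname{bd}(\mathbf K)\cup\mathbf L$ is a front-door set. Every front-door set contains a set of this form.*

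**Algorithm 2** (computes a minimum cost front-door set).

1. Create a source, a sink, and an arc $V^\circ\to V$ for each $V\in\mathbf D$. Its capacity is $0$ if $V\in\mathbf L$, $c(V)$ if $V\in\mathbf N_0\setminus\mathbf L$, and infinite otherwise.
2. Add arcs of infinite capacity from the source to each vertex of $\mathbf Y$, and from each vertex of $\mathbf T\cap\mathbf D$ to the sink.
3. For each edge $V\to V'$ of $\mathcal G$ within $\mathbf D$, add arcs $V\to V'$ and $V'\to V^\circ$ of infinite capacity.
4. Compute a maximum flow. If its value is infinite, report that no front-door set exists. Otherwise let $\mathcal X$ be the smallest source side of minimum capacity, and return $\operatorname{bd}(\mathcal X\cap\mathbf D)\cup\mathbf L$.

**Theorem 4.**

1. *Algorithm 2 returns a minimum cost front-door set whenever a front-door set exists. It takes $O(n+m)$ time plus one maximum flow computation in a network with $O(n+m)$ arcs.*
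2. *Suppose $\mathbf A=\{A\}$ and $\mathbf L=\emptyset$. Among the minimum cost front-door sets $\mathbf Z$, the output minimizes the variance of $g(\mathbf Y)f(\mathbf Z\mid a)/f(\mathbf Z\mid A)$ for every positive $f$, every $a$ and every $g$.*

With unit costs, part 1 solves the problem posed by Wienöbst et al. (2024).

## 7 Graphs with a confounded instrument

The restriction on confounded instruments in the preceding results cannot be relaxed even by one variable.

**Theorem 5.** *Consider unit costs, a single outcome, and graphs with exactly one confounded instrument.*

1. *Deciding whether there is an identifying set of size at most $k$ is NP-complete, and W[1]-hard with parameter $k$. Under the exponential time hypothesis, it cannot be decided in time $h(k)\,n^{o(k/\log k)}$ for any function $h$.*
2. *For every $\varepsilon>0$, it is NP-hard to approximate the minimum size of an identifying set within a factor $2^{(\log n)^{1-\varepsilon}}$.*

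*Both statements remain true when no variable is hidden.*

Exhaustive search takes time $n^{k+O(1)}$, so the exponent in part 1 is tight up to the logarithm.

Both parts follow from one construction. Let $\Gamma$ be an acyclic directed multigraph with source $\sigma$ and sink $\tau\neq\sigma$, in which every vertex lies on a path from $\sigma$ to $\tau$. Each arc $e$ carries a set $\lambda(e)$ of labels. A set of arcs is *blocking* if it intersects every path from $\sigma$ to $\tau$.

Define $\mathcal G_\Gamma$ as follows. Its hidden vertices are $U_1$, $U_2$ and the vertices of $\Gamma$. The set $\mathbf N$ consists of $W$, $T$, the labels, and two vertices $I_e,J_e$ for each arc $e$. Its edges are
$$W\to A\to Y,\qquad W\leftarrow U_1\to Y,\qquad A\leftarrow U_2\to T,\qquad\sigma\to W,\qquad\tau\to T\to Y,$$
together with, for each arc $e$ from $u$ to $v$ and each $X\in\lambda(e)$,
$$u\to I_e\to J_e\to v,\qquad U_2\to I_e,\qquad J_e\leftarrow X\to T.$$
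This graph is acyclic. All its vertices except $A$ and $W$ are in $\mathbf D$, and $W$ is its only confounded instrument. For $\mathbf Z\subset\mathbf N$, let
$$E(\mathbf Z)=\{e:\{I_e,J_e\}\cup\lambda(e)\subset\mathbf Z\}.$$

**Lemma 4.** *In $\mathcal G_\Gamma$, a set $\mathbf Z$ is identifying if and only if $W,T\in\mathbf Z$ and $E(\mathbf Z)$ is blocking.*

Blocking an arc thus requires measuring its labels, and a label that has been measured serves every arc that carries it. This sharing of costs is the source of the hardness.

## 8 Discussion

We have shown that a minimum cost identifying set is a minimum cut when no confounded instrument is observable, and that finding one is intractable as soon as one is. For the effect of a treatment with an unrestricted number of levels on the treated, minimum cuts solve the problem in every graph.

Our variance comparisons concern weighted estimators with known weights. We make no claim about estimated weights or augmented estimators. The primal and dual weights favor opposite ends of the lattice of minimal cuts, so Proposition 2 does not single out a set for estimators that combine them. Comparing cuts by their semiparametric efficiency bounds remains open.

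For joint interventions, hardness begins with two treatments, since declaring $W$ a second treatment in $\mathcal G_\Gamma$ does not change the interventional law of $Y$. It would be useful to find tractable classes for that problem beyond front-door and adjustment sets.

## 9 Supplementary Material

For a measured vertex $V$, let $\mathbf U_V$ be the set of unmeasured vertices that have a directed path to $V$ with unmeasured interior. For distinct measured vertices, $V\leftrightarrow V'$ if and only if $\mathbf U_V\cap\mathbf U_{V'}\neq\emptyset$.

### 9.1 Proofs of results in Section 4

**Proof of Lemma 1.** The vertices of $\mathcal H-\mathbf Z$ are $A$, $R$ and the unmeasured vertices. For measured $V$, let $\mathbf B_V$ consist of $\mathbf U_V$, together with $A$ if $V=A$, and with $R$ if $A\to V$ in $\mathcal G[\mathbf Z]$.

First, each nonempty $\mathbf B_V$ is connected in $\mathcal H-\mathbf Z$. Indeed, each member other than $V$ has a directed path in $\mathcal G^s$, within $\mathbf B_V$, to a parent of $V$. The members of $\mathbf B_V$ in the family of $V$ are pairwise adjacent.

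Second, every edge of $\mathcal H-\mathbf Z$ has both ends in some $\mathbf B_V$. Its ends lie in the family, in $\mathcal G^s$, of some $V'\in\mathbf V$. If $V'$ is measured, take $V=V'$. Otherwise, let $V$ be the first measured vertex on a directed path in $\mathcal G$ from $V'$ to $\mathbf Y$. Then $V'$ and its unmeasured parents lie in $\mathbf U_V$. Moreover, if $R$ is a parent of $V'$, then $A\to V$ in $\mathcal G[\mathbf Z]$.

Now suppose that a path joins $A$ to $R$ in $\mathcal H-\mathbf Z$, and that its successive edges lie in $\mathbf B_{V_1},\dots,\mathbf B_{V_k}$. Then $V_1=A$ and $A\to V_k$. Consecutive sets share an unmeasured vertex, so $V_i=V_{i+1}$ or $V_i\leftrightarrow V_{i+1}$. Hence the child $V_k$ is in the district of $A$.

Conversely, suppose $A=V_1\leftrightarrow\dots\leftrightarrow V_k$ and $A\to V_k$. Then $\bigcup_i\mathbf B_{V_i}$ is connected in $\mathcal H-\mathbf Z$ and contains $A$ and $R$. ∎

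**Proof of Theorem 2.** Let $(\mathbf C,\mathbf F)$ be a hedge, either for the outcome set $\mathbf Y$ or for the outcome set $\mathbf Y\cup\mathbf Z$. The directed path from $A$ to $\mathbf C$ within $\mathbf F$ contains a child of $A$, which is then in the district of $A$. By Lemma 1, $\mathbf Z$ is not a cut. By Theorem 1, a cut therefore identifies $f_a(\mathbf z,\mathbf y)$.

Suppose that $\mathbf Z$ is not a cut. By Lemma 1 there are distinct vertices with
$$A\leftrightarrow V_1\leftrightarrow\dots\leftrightarrow V_k,\qquad A\to V_k.\tag{1}$$
Let $\mathbf C=\{V_1,\dots,V_k\}$ and $\mathbf F=\mathbf C\cup\{A\}$. This pair is a hedge for the outcome set $\mathbf Y\cup\mathbf Z$, which proves part 1.

For part 2 it suffices to show that $\mathbf C\subset\mathbf D$. The vertex $V_k$ is a proper descendant of $A$ and an ancestor of $\mathbf Y$, so $V_k\in\mathbf D$. If $V_{i+1}\in\mathbf D$, then any vertex of $\mathbf U_{V_i}\cap\mathbf U_{V_{i+1}}$ is in $\mathbf D$ and is an ancestor of $V_i$. Since $V_i$ is not a confounded instrument, $V_i\in\mathbf D$. Downward induction on $i$ completes the proof. ∎

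**Proof of Proposition 1.** The argument does not use the assumption $\mathbf V=\operatorname{an}(\mathbf Y)$. If $\mathbf Z\cap\operatorname{an}(\mathbf Y)$ is not a cut, then $\mathcal G[\mathbf Z]$ contains (1), with all $V_i\in\operatorname{an}(\mathbf Y)$. We use that latent projection preserves separation.

An adjustment set contains no vertex of a causal path from $A$ to $\mathbf Y$, and it blocks all non-causal paths from $A$ to $\mathbf Y$ (Shpitser et al., 2010). The first property forces $V_k\in\mathbf Y$. Let $V_j$ be the first vertex of (1) in $\mathbf Y$. The path $A\leftrightarrow\dots\leftrightarrow V_j$ is open given $\mathbf Z$, which contradicts the second property.

If the front-door formula is valid, Freni et al. (2026, Corollary 4.11) show that some subset $\mathbf Z'$ of $\mathbf Z$ satisfies $A\perp\mathbf Z'$ in $\mathcal G_{\underline A}$ and $A\perp\mathbf Y\mid\mathbf Z'$ in $\mathcal G_{\overline A}$. Suppose (1) occurs in $\mathcal G[\mathbf Z']$. The first separation forces $V_1\in\mathbf Y$. Let $V_j$ be the last vertex of (1) in $\mathbf Y$. The path $A\to V_k\leftrightarrow\dots\leftrightarrow V_j$ is open given $\mathbf Z'$, which contradicts the second separation. ∎

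### 9.2 Proofs of results in Section 5

**Proof of Lemma 2.** For a district $\Delta$ of $\mathcal G[\mathbf Z]$, let $\bar\Delta=\Delta\cup\bigcup_{V\in\Delta}\mathbf U_V$. The sets $\bar\Delta$ partition $\mathbf V$, and each contains the unmeasured parents of its members. Hence the sum of $f$, or of the probability function of $\tilde P$, over the unmeasured variables factorizes over districts.

For $f$, the factor of $\Delta$ equals $\prod_{V_i\in\Delta}f(v_i\mid v_1,\dots,v_{i-1})$ (Tian and Pearl, 2002a,b). By Lemma 1, when $\Delta$ is the district of $A$, no member of $\bar\Delta$ has $A$ as a parent. In the other factors, $A$ appears only as a parent. Therefore
$$\tilde P(A=a',R=r,\mathbf S=\mathbf s)=|\mathcal A|^{-1}q(a',\mathbf s)\,q^*(r,\mathbf s).$$
Given $\mathbf S$, the laws of $A$ and $R$ are thus proportional to $q(\cdot,\mathbf S)$ and $q^*(\cdot,\mathbf S)$, as claimed.

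The same display gives $f_a(\mathbf s)=\sum_{a'}q(a',\mathbf s)q^*(a,\mathbf s)$. Since $f(a',\mathbf s)=q(a',\mathbf s)q^*(a',\mathbf s)$, both weighted outcomes have mean $\chi_a$. ∎

**Proof of Proposition 2.** Let $\mathbf S_i=\mathbf Z_i\cup\mathbf Y$ and $\mathbf S=\mathbf S_1\cup\mathbf S_2$. We use three facts.

- On $\mathbf V$, the law $P(\cdot\mid A=a')$ equals $\tilde P(\cdot\mid A=a',R=a')$.
- Under $\tilde P$, $A$ and $R$ are independent given $\mathbf S_1$, because $\mathbf Z_1$ is a cut.
- For nonempty events $\mathcal E,\mathcal E'$ determined by $(A,R)$, Bayes' rule gives
$$E_{\tilde P}\left\{\frac{\tilde P(\mathcal E'\mid\mathbf S)}{\tilde P(\mathcal E\mid\mathbf S)}\;\middle|\;\mathcal E,\mathbf S_1\right\}=\frac{\tilde P(\mathcal E'\mid\mathbf S_1)}{\tilde P(\mathcal E\mid\mathbf S_1)}.\tag{2}$$

1) The set $\operatorname{cc}(\mathbf Z_2,A)$ contains neither $R$ nor a vertex of $\mathbf Z_1$. So $A$ is independent of $(R,\mathbf S)$ given $\mathbf S_2$ under $\tilde P$. Take $\mathcal E=\{A=a,R=a\}$ and $\mathcal E'=\{R=a\}$. The ratio on the left of (2) is $1/\tilde P(A=a\mid\mathbf S_2)$, and the right side is $1/\tilde P(A=a\mid\mathbf S_1)$. By Lemma 2, this proves the claim on the event $A=a$. Outside that event both weights vanish.

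2) In the same way, $R$ is independent of $(A,\mathbf S)$ given $\mathbf S_2$. For each $a'$, take $\mathcal E=\{A=a',R=a'\}$ and $\mathcal E'=\{A=a',R=a\}$. The two ratios in (2) are then the values of $w^*_{\mathbf Z_2}$ and $w^*_{\mathbf Z_1}$ at $A=a'$. ∎

**Proof of Theorem 3.** 1) Let $\mathbf B$ consist of $R$ and the hidden vertices joined to $R$ in $\mathcal H$ through hidden vertices. Since a cut exists, $A\notin\partial\mathbf B$. So $\partial\mathbf B\subset\mathbf N$, and $\partial\mathbf B$ is a cut.

Let $\mathbf Q=\operatorname{cc}(\partial\mathbf B,A)$ and $\mathbf O_{min}=\partial\mathbf Q\subset\partial\mathbf B$. This is a cut with $\operatorname{cc}(\mathbf O_{min},A)=\mathbf Q$. Each of its vertices is adjacent to both $\mathbf Q$ and $\mathbf B$, so it is minimal.

For any cut $\mathbf Z$, every vertex of $\partial\mathbf B$ lies in $\mathbf Z$ or in $\operatorname{cc}(\mathbf Z,R)$. Hence $\operatorname{cc}(\mathbf Z,A)$ avoids $\partial\mathbf B$, and so it is contained in $\mathbf Q$.

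2) Consider the network of Algorithm 1. For $\mathbf Z\subset\mathbf N$, delete the arcs $V^-\to V^+$ with $V\in\mathbf Z$, and let $\mathcal X_{\mathbf Z}$ be the set of nodes that remain reachable from $A^+$. Then $V^+\in\mathcal X_{\mathbf Z}$ if and only if $V\in\operatorname{cc}(\mathbf Z,A)$. Also, $R^-\notin\mathcal X_{\mathbf Z}$ if and only if $\mathbf Z$ is a cut, and in that case $\mathcal X_{\mathbf Z}$ has capacity at most $c(\mathbf Z)$.

Conversely, the arcs leaving a source side of finite capacity have the form $V^-\to V^+$ with $V\in\mathbf N$. These vertices $V$ form a cut whose cost equals the capacity. So the minimum capacity equals the minimum cost, and the output $\mathbf O_m$ of Algorithm 1 is a minimum cost cut.

If $\mathbf Z$ is another minimum cost cut, then $\mathcal X_{\mathbf Z}$ has minimum capacity, so $\mathcal X_{\mathbf Z}\subset\mathcal X$. Every $V\in\operatorname{cc}(\mathbf Z,A)$ therefore has $V^+\in\mathcal X$, and so $V\notin\mathbf O_m$. Hence $\operatorname{cc}(\mathbf Z,A)\subset\operatorname{cc}(\mathbf O_m,A)$.

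3) Exchange $A$ and $R$ in the two arguments above.

The last assertion follows from Theorem 2. ∎

### 9.3 Proofs of results in Section 6

**Proof of Proposition 3.** Correctness was shown in part 2 of the preceding proof. The families of $\mathcal G^s$ have total size $O(n+m)$, which bounds the size of the network. The sets $\mathbf B$ and $\mathbf Q$ in part 1 of that proof, and their boundaries, are found by two searches in the same network. ∎

**Proof of Lemma 3.** For $\mathbf Z\subset\mathbf N_0$, let $\mathbf K(\mathbf Z)$ be the set of ancestors of $\mathbf Y$ in $\mathcal G-(\mathbf A\cup\mathbf Z)$. We first show that (F3) is equivalent to

**(F3′)** no vertex of $\mathbf K(\mathbf Z)$ has a directed path to $\mathbf Z$ in $\mathcal G-\mathbf A$.

Suppose (F3′) fails at $V$. Take a directed path in $\mathcal G-\mathbf A$ from $V$ to $\mathbf Z$, stopped at its first vertex in $\mathbf Z$. Take also a directed path from $V$ to $\mathbf Y$ that avoids $\mathbf A\cup\mathbf Z$. Their portions after the last common vertex form a path from $\mathbf Z$ to $\mathbf Y$ in $\mathcal G_{\underline{\mathbf Z}}$ that has no collider and avoids $\mathbf A$. So (F3) fails.

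Conversely, take a path from $Z\in\mathbf Z$ to $\mathbf Y$ that is open given $\mathbf A$ in $\mathcal G_{\underline{\mathbf Z}}$. Its first edge points into $Z$, and its non-colliders are not in $\mathbf A$. If it has colliders, the first one is an ancestor of $\mathbf A$. Then the fork that precedes this collider is a common ancestor of $Z$ and $\mathbf A$ in $\mathcal G_{\underline{\mathbf A}}$, which contradicts $Z\in\mathbf N_0$. So the path has the form $Z\leftarrow\dots\leftarrow V\to\dots\to Y$, possibly with $V=Y$, and its vertices other than $Z$ avoid $\mathbf A\cup\mathbf Z$. Thus (F3′) fails at $V$.

Now let $\mathbf K$ be admissible and $\mathbf Z=\operatorname{bd}(\mathbf K)\cup\mathbf L$. Condition (F2) holds by (d). Every directed path to $\mathbf Y$ that starts outside $\mathbf K$ intersects $\operatorname{bd}(\mathbf K)$. This gives (F1), and it also gives $\mathbf K(\mathbf Z)\subset\mathbf K$.

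By (c), no vertex of $\mathbf K$ has a directed path to $\mathbf L$ in $\mathcal G-\mathbf A$. A directed path in $\mathcal G-\mathbf A$ that ends in $\operatorname{bd}(\mathbf K)\subset\mathbf D\setminus\mathbf K$ lies in $\mathbf D$, so by (b) it cannot start in $\mathbf K$. This proves (F3′).

Finally, let $\mathbf Z$ be a front-door set and $\mathbf K=\mathbf K(\mathbf Z)$. Property (a) is clear. If $V\in\operatorname{ch}(\mathbf K)\cap\mathbf D$, then by (F3′) any directed path from $V$ to $\mathbf Y$ in $\mathcal G-\mathbf A$ avoids $\mathbf Z$. So $V\in\mathbf K$, which is (b). Property (c) follows from (F1) and (F3′). A vertex of $\operatorname{bd}(\mathbf K)$ lies in $\mathbf A\cup\mathbf Z$, and by (c) it is not in $\mathbf A$. Hence $\operatorname{bd}(\mathbf K)\subset\mathbf Z\subset\mathbf N_0$. This gives (d) and the required inclusion. ∎

**Proof of Theorem 4.** 1) Let $\mathcal X'$ be a source side of finite capacity, and let $\mathbf K=\mathcal X'\cap\mathbf D$. The infinite arcs force (a), (b) and (c). By (c), $\operatorname{bd}(\mathbf K)\subset\mathbf D$. For $V\in\operatorname{bd}(\mathbf K)$ we have $V^\circ\in\mathcal X'$ and $V\notin\mathcal X'$. Hence (d) holds, and the capacity is at least $c\{\operatorname{bd}(\mathbf K)\setminus\mathbf L\}$.

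Conversely, for admissible $\mathbf K$, let $\mathcal X_{\mathbf K}$ consist of the source, $\mathbf K$, and the nodes $V^\circ$ with $V\in\mathbf K\cup\operatorname{bd}(\mathbf K)$. Its capacity is exactly $c\{\operatorname{bd}(\mathbf K)\setminus\mathbf L\}$. Lemma 3 now shows that the output has minimum cost. The sets $\mathbf D$, $\mathbf T$ and $\mathbf N_0$ are computed by graph searches in linear time.

2) Restrict $\mathcal G$ to $\operatorname{an}(\mathbf Y)$. This does not change the admissible sets. For admissible $\mathbf K$, put
$$\mathbf B(\mathbf K)=\{R\}\cup\big[\mathbf D\setminus\{\mathbf K\cup\operatorname{bd}(\mathbf K)\}\big].$$
We claim that any family of $\mathcal G^s$ that intersects $\mathbf B(\mathbf K)$ is contained in $\mathbf B(\mathbf K)\cup\operatorname{bd}(\mathbf K)=\{R\}\cup(\mathbf D\setminus\mathbf K)$.

By (b), the family of any vertex of $\mathbf D\setminus\mathbf K$ is contained in this set. So it suffices to show that the children of $\mathbf B(\mathbf K)$ lie in $\mathbf D\setminus\mathbf K$. For the children of $R$ this follows from (c).

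Let $V\in\mathbf B(\mathbf K)\setminus\{R\}$. It has no child in $\mathbf K$, and it is an ancestor of $\operatorname{bd}(\mathbf K)$ in $\mathcal G-\{A\}$. A child of $V$ outside $\mathbf D$ would be an ancestor of $A$. Then $V$ would be a common ancestor of $A$ and $\operatorname{bd}(\mathbf K)$ in $\mathcal G_{\underline A}$, which contradicts (d). This proves the claim.

It follows that $\mathbf Z=\operatorname{bd}(\mathbf K)$ separates $R$ from $\{A\}\cup\mathbf Y$ in the moral graph of $\mathcal G^s$. So $\mathbf Z$ is a cut with $\operatorname{cc}(\mathbf Z,R)\subset\mathbf B(\mathbf K)$, and $R$ is independent of $\mathbf Y$ given $\mathbf Z$ under $\tilde P$. Also, $\tilde P(\mathbf z\mid R=r)=f_r(\mathbf z)=f(\mathbf z\mid r)$ by (F2). Lemma 2 then gives $w^*_{\mathbf Z}=f(\mathbf Z\mid a)/f(\mathbf Z\mid A)$.

Since costs are positive, every minimum cost front-door set equals $\operatorname{bd}(\mathbf K)$ for an admissible $\mathbf K$, and $\mathcal X_{\mathbf K}$ then has minimum capacity. So $\mathbf K_0=\mathcal X\cap\mathbf D$ is contained in $\mathbf K$. Thus $\operatorname{bd}(\mathbf K_0)\subset\mathbf K\cup\operatorname{bd}(\mathbf K)$, and this set is disjoint from $\mathbf B(\mathbf K)$. Hence $\operatorname{bd}(\mathbf K_0)\unlhd^*\operatorname{bd}(\mathbf K)$, and Proposition 2 applies. ∎

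### 9.4 Proofs of results in Section 7

**Proof of Lemma 4.** If $W\notin\mathbf Z$ or $T\notin\mathbf Z$, then $A\leftrightarrow Y$, and $(\{Y\},\{A,Y\})$ is a hedge. So assume $W,T\in\mathbf Z$.

Suppose that some path of $\Gamma$ from $\sigma$ to $\tau$ avoids $E(\mathbf Z)$. It gives a directed path from $\sigma$ to $T$ in $\mathcal G_\Gamma$. Let $V_1,\dots,V_k=T$ be the measured vertices on it, in order. Then $\mathcal G_\Gamma[\mathbf Z]$ contains
$$V_1\to\dots\to V_k\to Y,\qquad W\to A\to Y,\qquad Y\leftrightarrow W\leftrightarrow V_1,\qquad T\leftrightarrow A.$$

Moreover, $V_i\leftrightarrow T$ for each $i<k$. If $V_i=I_e$, this holds through $U_2$. If $V_i=J_e$, then since $e\notin E(\mathbf Z)$, either $I_e$ or some $X\in\lambda(e)$ is unmeasured. The edge is then produced by $J_e\leftarrow I_e\leftarrow U_2\to T$ or by $J_e\leftarrow X\to T$. Hence $(\{Y\},\{Y,A,W,V_1,\dots,V_k\})$ is a hedge.

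Suppose next that $E(\mathbf Z)$ is blocking and that $(\mathbf C,\mathbf F)$ is a hedge. The only proper descendant of $A$ is $Y$, so $Y\in\mathbf C$. The only bidirected edge at $Y$ is $Y\leftrightarrow W$, and $W\notin\mathbf D$, so $\mathbf C=\{Y\}$.

A bidirected path from $Y$ to $A$ within $\mathbf F$ must begin $Y\leftrightarrow W\leftrightarrow V$ with $V\neq Y$. We have $\mathbf U_W=\{U_1,\sigma\}$, and the children of $U_1$ are $W$ and $Y$. So $\sigma\in\mathbf U_V$.

Follow a directed path with unmeasured interior from $\sigma$ to $V$, and continue along the directed path from $V$ to $Y$ within $\mathbf F$. This yields a directed path of $\mathcal G_\Gamma$ from $\sigma$ to $Y$ whose measured vertices all lie in $\mathbf F$, and whose first edge is not $\sigma\to W$. It therefore traces a path of $\Gamma$ from $\sigma$ to $\tau$, and so contains $J_e$ for some $e\in E(\mathbf Z)$. Thus $J_e\in\mathbf F$. But all the parents of $J_e$ are measured, so $J_e$ has no bidirected edge. This contradicts the connectedness of $\mathbf F$. ∎

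**Proof of Theorem 5.** Membership in NP follows from Theorem 1. By Lemma 4, the minimum size of an identifying set in $\mathcal G_\Gamma$ is
$$2+\min_{E\text{ blocking}}\{2|E|+|\lambda(E)|\},\qquad\lambda(E)=\bigcup_{e\in E}\lambda(e).\tag{3}$$

A monotone Boolean formula defines a graph $\Gamma$ as follows. Each leaf is an arc, each disjunction is a series composition, and each conjunction is a parallel composition. By induction, a set $E$ of arcs is blocking if and only if the formula is true when exactly the leaves in $E$ are true.

1) We reduce from partitioned subgraph isomorphism. The input is a pattern graph on $\{1,\dots,p\}$ with $\ell$ edges and no isolated vertex, and a host graph whose vertices are partitioned into $\mathbf V_1,\dots,\mathbf V_p$. The question is whether there are $v_i\in\mathbf V_i$ such that $v_i$ and $v_j$ are adjacent whenever $i\sim j$ in the pattern.

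This problem contains multicolored clique, so it is NP-hard and W[1]-hard in $\ell$ (Fellows et al., 2009). Under the exponential time hypothesis it has no algorithm that runs in time $h(\ell)\,n^{o(\ell/\log\ell)}$ (Marx, 2010).

Repeatedly delete any $v\in\mathbf V_i$ that has no neighbor in some $\mathbf V_j$ with $j\sim i$. If a part becomes empty, the answer is negative. Otherwise, form
$$\bigwedge_{i}\ \bigvee_{v\in\mathbf V_i}\ \bigwedge_{j\sim i}\ \bigvee_{w\in\mathbf V_j\text{ adjacent to }v}X_{\{v,w\}},$$
and label each leaf by its variable. Each variable occurs at exactly two leaves, which we denote $(v,w)$ and $(w,v)$.

A blocking set $E$ contains, for each $i$, a leaf $(v_i,w)$ for every $j\sim i$, with a common $v_i\in\mathbf V_i$ and with $w\in\mathbf V_j$. So $|E|\ge2\ell$. Also $|\lambda(E)|\ge|E|/2$. Hence (3) is at least $2+5\ell$.

Equality requires that $E$ contain no further leaves, and that $(v,w)\in E$ imply $(w,v)\in E$. In that case each leaf $(v_i,w)\in E$ with $w\in\mathbf V_j$ has $w=v_j$, so $v_1,\dots,v_p$ is a solution. Conversely, any solution gives equality. Taking $k=2+5\ell$ proves part 1.

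2) Dinur and Safra (2004) proved that, for every $\delta>0$, it is NP-hard to approximate within $2^{(\log\ell)^{1-\delta}}$ the least number of true variables in a satisfying assignment of a monotone formula with $\ell$ leaves.

Given such a formula, create $M=2\ell+2$ labels for each variable, and put all of them on every leaf at which that variable occurs. If $\mathbf Z$ is identifying, the variables at the leaves in $E(\mathbf Z)$ give a satisfying assignment with at most $|\mathbf Z|/M$ true variables. Conversely, a satisfying assignment with $t\ge1$ true variables gives an identifying set of size at most $2+2\ell+Mt\le2Mt$.

So an approximation within a factor $\rho$ for identifying sets yields one within $2\rho$ for the formula. Since $n$ is polynomial in $\ell$, taking $\delta=\varepsilon/2$ proves part 2.

It remains to remove the hidden variables, no two of which are adjacent in $\mathcal G_\Gamma$. Replace each of them by $|\mathbf N|$ observable copies with the same parents and children, and call the result $\mathcal G'$. The copies lie in $\mathbf D$, so $W$ is still the only confounded instrument.

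For $\mathbf Z\subset\mathbf N$ we have $\mathcal G'[\mathbf Z]=\mathcal G_\Gamma[\mathbf Z]$. A set $\mathbf Z'$ with $|\mathbf Z'|<|\mathbf N|$ leaves some copy of each formerly hidden vertex unmeasured. Then $\mathcal G_\Gamma[\mathbf Z'\cap\mathbf N]$ is a subgraph of $\mathcal G'[\mathbf Z']$, and any hedge of the former is a hedge of the latter. So if $\mathbf Z'$ is identifying in $\mathcal G'$, then $\mathbf Z'\cap\mathbf N$ is identifying in $\mathcal G_\Gamma$. Any larger set can be replaced by $\mathbf N$, which is identifying. Hence the two graphs have the same optimum, and approximate solutions transfer. ∎
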